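\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[algoruled,vlined]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\LP{{\mathbb{LP}}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ask}{Ask}
\DeclareMathOperator{\Pivot}{Pivot}
\DeclareMathOperator{\Extend}{Extend}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Strongly polynomial edge-skeleton computation\\ with an optimal number of oracle calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

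\begin{document}

\maketitle

\begin{abstract}
Let a $d$-dimensional polytope be given by an optimization oracle and by $N$
vectors that include the directions of all its edges. Emiris, Fisikopoulos and
G\"artner computed the edge-skeleton of such a polytope in weakly total
polynomial time, and asked for a strongly polynomial algorithm. We give a
deterministic algorithm for arbitrary real polytopes. Per vertex, it solves
$O(N)$ explicit linear programs and makes $O(N/d+\log N)$ oracle calls on
average. Combined with the recent strongly polynomial algorithms for linear
programming, it has strongly polynomial delay. A reverse search variant needs
only polynomial space. We also prove that our number of calls is optimal: for
all $N$ between $2d^2$ and $2^{\sqrt d}$, every algorithm, even a randomized
one, needs $\Omega(N/d)$ calls per vertex in the worst case. The quadratic lower
end of this range cannot be removed, since three calls per vertex suffice when
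$N\le (d-1)^2/4$. The algorithms apply to signed Minkowski sums and to secondary
and resultant polytopes.
\end{abstract}

\section{Introduction}\label{sect:intro}

Many polytopes in optimization and algebraic geometry come with neither a list
of vertices nor a list of facets. What is available is an \emph{optimization
oracle}, a subroutine that maximizes any given linear function over the
polytope. A basic task is to recover from it the \emph{edge-skeleton}, that is,
all vertices and edges.

The output may be exponentially large, so its size must enter the measure of
efficiency. An algorithm is \emph{total polynomial} if its time is polynomial in
the sizes of input and output. It has \emph{polynomial delay} if the time before
the first output, between two outputs, and after the last one is polynomial in
the input size alone. We add the word \emph{strongly} when the number of
arithmetic operations is bounded independently of the numbers in the input.

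The oracle alone determines the polytope. Probing and Beneath-Beyond
methods~\cite{DEY,Hug06,EFKP} query the facet normals of the convex hull of the
vertices found so far. They pay for every facet, and hence are not total
polynomial for the edge-skeleton. For $0/1$-polytopes the oracle does suffice to
list the vertices efficiently~\cite{MM,Fink}.

We study general polytopes $P\subseteq\RR^d$ for which we also know a set $D$ of
$N$ vectors containing all edge directions. Onn and Rothblum~\cite{OR07} find the
vertices with $O(N^{d-1})$ operations and oracle calls. The closest earlier work
is that of Emiris, Fisikopoulos and G\"artner~\cite{EFG}, who remove the
exponential dependence on $d$ (Proposition~\ref{pr:efg}). From each of the $n$
vertices they shoot a ray in every direction of $D$. Each shot passes twice
through the equivalence of optimization and separation~\cite{GLS}. Thus $P$ must
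be rational, a bound on its encoding length must be known, and the bound on the
number of calls is $nN$ times a polynomial in $d$ and the encoding lengths. They
ask whether a strongly total polynomial algorithm exists on the real RAM. We
know of no later improvement of their theorem.

Explicit linear programs can now be solved in strongly polynomial time. This
result is due to OpenAI (2026), and we use the version of Li, Tang and
Fang~\cite{LTF} (Proposition~\ref{pr:lp}). It does not make the algorithm
of~\cite{EFG} strongly polynomial, because ray shooting is a linear program over
an implicit polytope. General bounds for such programs involve encoding lengths
or condition numbers~\cite{GLS,DVZ}.

\subsection{Applications}

Edge directions are known in advance in several settings. A signed Minkowski sum
inherits them from its summands. For secondary and resultant polytopes they come
from the circuits of a point set~\cite{GKZ,Stu94}. These are the two main
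applications in~\cite{EFG}, and we return to them in Section~\ref{sect:applic}.
In convex combinatorial optimization~\cite{OR04}, one enumerates the vertices of
a projected polytope, and each oracle call solves a linear combinatorial
optimization problem. There the number of calls is a natural cost in its own
right.

\subsection{Our contribution}

We give an algorithm that uses no oracle conversion
(Theorem~\ref{thm:main}). For any real $d$-dimensional polytope it makes
\[
nN/d+O(n\log N)
\]
oracle calls and solves $O(nN)$ explicit linear programs whose constraints come
from $D$. It has strongly polynomial delay, which answers the question
of~\cite{EFG}. A variant has strongly polynomial delay and polynomial space
(Corollary~\ref{cor:rs}).

We then determine how many calls are needed. Let $\gamma(d,N)$ be the infimum of
all $\gamma$ such that some algorithm makes at most $\gamma n$ calls on every
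$d$-dimensional instance with $N$ directions, where $n$ is the number of vertices
of the instance. Theorems~\ref{thm:main}, \ref{thm:few} and~\ref{thm:lower} show,
for large $d$, that
\[
\begin{array}{ll}
\gamma(d,N)\le 3 & \text{if } N\le (d-1)^2/4,\\[2pt]
\gamma(d,N)=\Theta(N/d) & \text{if } 2d^2\le N\le 2^{\sqrt d},\\[2pt]
\Omega(N/\log^2N)\le\gamma(d,N)\le O(N/d)\quad & \text{if } 2^{\sqrt d}\le N\le 2^{d/3}.
\end{array}
\]
The middle range covers every polynomial or quasi-polynomial number of
directions from $2d^2$ on. In it, the optimum is attained by our polynomial-delay
algorithm. The lower bounds hold for randomized algorithms of unlimited running
time, even if only the vertices are wanted.

Proposition~\ref{pr:lp} is used only to bound the cost of explicit linear
programs. The correctness proofs and the bounds on oracle calls do not depend on
it.

\paragraph{Outline}
Section~\ref{sect:oracles} fixes the model and collects the tools.
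Section~\ref{sect:algorithms} contains the algorithms, and
Section~\ref{sect:lower} the lower bound. Applications follow in
Section~\ref{sect:applic}, and Section~\ref{sect:conclusion} says what remains
open.

\section{Real polytopes and oracles}\label{sect:oracles}

We first set up notation; see~\cite{Ziegler} for standard facts on polytopes.
Throughout, $P\subseteq\RR^d$ is a nonempty polytope with $n$ vertices. The
oracle $\OPT_P(c)$ returns some point of $P$ that maximizes $c^Tx$; we say that
such a point \emph{maximizes $c$}. The set $D$ consists of $N$ nonzero, pairwise
non-parallel vectors, and every edge of $P$ is parallel to one of them. We write
$\pm D=D\cup(-D)$. We work on the real RAM, where the four arithmetic operations,
comparisons and oracle calls have unit cost.

For a vertex $v$, let $E_v$ be the set of all $e\in\pm D$ such that $v+te$ is a
neighbor of $v$ for some $t>0$. These vectors generate the extreme rays of the
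pointed cone $\cone(P-v)$. Hence
\begin{equation}\label{eq:local}
v\text{ maximizes }c\quad\Longleftrightarrow\quad c^Te\le0\ \text{ for all }e\in E_v.
\end{equation}
In that case, the optimal face lies in $v+\cone\{e\in E_v\mid c^Te=0\}$. We often
use that a line contains at most two vertices of $P$.

\begin{proposition}{\rm\cite[Theorem~1]{LTF}}\label{pr:lp}
A linear program with $m$ inequalities, $d$ variables and real coefficients can
be solved, or certified infeasible or unbounded, deterministically in
$O(dm^2+m^{50})$ operations. On rational input, all intermediate numbers have
polynomial encoding length.
\end{proposition}

Let $\LP(N,d)\ge d^2N$ bound the cost of the following task: decide whether a
system of at most $N+2$ inequalities in $d$ variables is feasible, and if so
return a solution, which must be a vertex if the solution set has one. A solution
is turned into a vertex by at most $d$ moves, each raising the rank of the tight
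constraints. So $\LP(N,d)$ can be taken to be a polynomial.

\begin{definition}
A vector $c$ is \emph{generic} if $c^Te\ne0$ for all $e\in D$. A generic vector
$c'$ \emph{refines} $c$ if $c'^Te>0$ for all $e\in\pm D$ with $c^Te>0$. For
generic $c'$, put $L(c'):=\{e\in\pm D\mid c'^Te<0\}$. This set has $N$ elements.
\end{definition}

The next lemma restates the known fact that the normal fan of the zonotope of $D$
refines that of $P$~\cite{GS93,OR04}.

\begin{lemma}\label{lem:refine}
A generic vector $c'$ has a unique maximizer $w$, which is a vertex, and
$E_w\subseteq L(c')$. If $c'$ refines $c$, then $w$ also maximizes $c$.
\end{lemma}

\begin{proof}
The optimal face of $c'$ contains no edge, so it is a vertex $w$.
By~\eqref{eq:local} and genericity, $c'^Te<0$ for all $e\in E_w$. If $c'$ refines
$c$, this forces $c^Te\le0$ for all $e\in E_w$, and~\eqref{eq:local} applies again.
\end{proof}

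In particular $L(c')$ determines $w$, and so $n\le2^N$.

\begin{lemma}\label{lem:perturb}
Let $c\in\RR^d$, and let $Z$ be a finite set of nonzero vectors. In $O(d|Z|)$
operations we can find $c'$ such that, for all $z\in Z$, the number $c'^Tz$ is
nonzero and has the sign of $c^Tz$ whenever $c^Tz\neq0$.
\end{lemma}

\begin{proof}
Maintain the products $c^Tz$. For $i=1,\dots,d$, increase $c_i$ by the minimum of
$1$ and all ratios $|c^Tz|/(2|z_i|)$ with nonzero numerator and denominator. A
nonzero product keeps its sign. A zero product becomes nonzero at the first $i$
with $z_i\ne0$.
\end{proof}

The procedure $\Ask(c)$ applies Lemma~\ref{lem:perturb} with $Z=D$ and calls
$\OPT_P(c')$. With one call, it returns a vertex $w$ that maximizes $c$, together
with the \emph{list} $L_w=L(c')$. Our algorithms shorten these lists, but always
preserve
\begin{equation}\label{eq:inv}
E_w\subseteq L_w.
\end{equation}

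\begin{lemma}\label{lem:hull}
With $2d+1$ calls and polynomially many operations in $d$ and $N$, we can find
$\dim P+1$ affinely independent vertices, with lists.
\end{lemma}

\begin{proof}
Let $v_0=\Ask(\mathbf0)$ and $H=\{\mathbf0\}$. Repeat the following $d$ times.
Take a nonzero projection $c$ of a coordinate vector onto $H^\perp$, and run
$\Ask(c)$ and $\Ask(-c)$. If an answer $w$ has $c^Tw\ne c^Tv_0$, enlarge the
subspace $H$ by one such difference $w-v_0$. Otherwise $c$ is orthogonal to
$P-v_0$, and we enlarge $H$ by $c$. The added vectors form a basis of $\RR^d$, and
each lies in the span of $P-v_0$ or is orthogonal to it. Hence the differences
among them form a basis of that span.
\end{proof}

Once the affine hull is known, we discard the members of $D$ not parallel to it,
and keep $\dim P$ coordinates onto which it projects injectively. Queries are
padded with zeros. Accordingly, \emph{we assume from now on that $\dim P=d\ge2$},
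so that $N\ge d$ and $n>d$.

\section{Computing the edge-skeleton}\label{sect:algorithms}

We begin with the result to be improved.

\begin{proposition}{\rm\cite[Theorem~5]{EFG}}\label{pr:efg}
Suppose that $D$ is rational and that $P$ is defined by inequalities of encoding
length at most a known $\varphi$. Then the edge-skeleton can be computed on an
oracle Turing machine in time $nN$ times a polynomial in $d$, $N$, $\varphi$,
$\log n$ and the encoding length of $D$.
\end{proposition}

Like the algorithm of~\cite{EFG}, ours searches the graph of $P$ and reads off
the edges at a vertex as extreme rays of a cone. It differs in how that cone is
found. New vertices come from a parametric objective step in the manner of Gass
and Saaty~\cite{GS55}. Since $D$ is known, so are all possible breakpoints, and
the step becomes a binary search.

\begin{lemma}\label{lem:pivot}
Let $v$ be a vertex with list $L_v$, and suppose that $v$ does not maximize $c$.
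A procedure $\Pivot(v,c)$ finds a neighbor $w$ of $v$ with $c^Tw>c^Tv$, and a
list for $w$, using $O(\log N)$ calls and $O(\LP(N,d)+dN^2)$ operations.
\end{lemma}

\begin{proof}
Find $a$ with $a^Te\le-1$ for all $e\in L_v$. This system is feasible because
$L_v\subseteq L(c')$ for some $c'$. Let $D'=\{e\in D\mid c^Te\ne0\}$. Perturb $a$
by Lemma~\ref{lem:perturb}, where $Z$ consists of $D$ and the vectors
$(c^Tf)e-(c^Te)f$ for distinct $e,f\in D'$. Now $a$ is generic and negative on
$L_v$, and the numbers
\[
t_e=t_{-e}:=-a^Te/c^Te,\qquad e\in D',
\]
are nonzero and distinct. Let $t_1<\dots<t_p$ be the positive ones. Choose
$0=s_0<t_1<s_1<\dots<t_p<s_p$, using midpoints and $s_p=t_p+1$. Each vector
$a+s_ic$ is generic.

Consider $e\in E_v$ and $s\ge0$. If $c^Te\le0$, then $(a+sc)^Te$ is always
negative. If $c^Te>0$, it changes from negative to positive at $s=t_e>0$.
By~\eqref{eq:local}, the second case occurs. Let $e^*\in E_v$ be the vector whose
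sign changes first, say at $t_j$. Then $\OPT_P(a+s_ic)=v$ exactly when $i<j$.
Binary search therefore finds $j$ and $w=\OPT_P(a+s_jc)$ with $O(\log N)$ calls.

The vector $b=a+t_jc$ vanishes on $e^*$ and is negative on the rest of $E_v$. Its
optimal face is thus the edge leaving $v$ in direction $e^*$. No breakpoint lies
in $(t_j,s_j]$, so $a+s_jc$ refines $b$. By Lemma~\ref{lem:refine}, $w$ is a
vertex of this edge. Since $w\ne v$, it is the required neighbor, and
$L(a+s_jc)$ is a list for it.
\end{proof}

\begin{algorithm}[t]
\Input{$\OPT_P$ and the set $D$}
\Output{The vertices and edges of $P$}
\BlankLine
$V\leftarrow\{\Ask(\mathbf0)\}$\;
\While{$V$ contains an unprocessed vertex $v$}{
  $K\leftarrow\{e\in L_v\mid v+te\in V\text{ for some }t>0\}$\;
  \While{$K$ does not span $\RR^d$}{
    choose $c\ne\mathbf0$ orthogonal to $K$\;
    \lIf{$c^T\Ask(c)=c^Tv$}{$c\leftarrow-c$}
    $\Extend(v,c)$\;
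  }
  \While{there is $e\in L_v\setminus\cone(K)$}{
    $c\leftarrow$ a vertex of $\{y\mid y^Te=1,\ y^Tf\le0\text{ for all }f\in K\}$\;
    choose distinct $f_1,\dots,f_{d-1}\in K$ orthogonal to $c$\;
    $U\leftarrow\{v,w(f_1),\dots,w(f_{d-1})\}$\;
    \lIf{the test of $(c,U)$ fails}{$\Extend(v,c)$}
  }
  output $v$ and mark it processed\;
  \ForEach{$e\in K$ with $e\notin\cone(K\setminus\{e\})$}{
    \lIf{$w(e)$ is lexicographically larger than $v$}{output $\{v,w(e)\}$}
  }
}
\caption{\label{alg:main} Skeleton\,($\OPT_P,D$)}
\end{algorithm}

Algorithm~\ref{alg:main} keeps a set $V$ of known vertices with their lists.
While it processes $v$, the set $K\subseteq L_v$ holds the directions that lead
from $v$ to another known vertex. For $e\in K$ we call that vertex $w(e)$. The
operation $\Extend(v,c)$ runs $\Pivot(v,c)$, adds the resulting neighbor to $V$,
and adds its direction to $K$. A candidate $e\in L_v$ outside $\cone(K)$ is
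either refuted or leads to a new neighbor. This pattern is that of Clarkson's
algorithm for extreme points~\cite{Cla94}.

The factor $1/d$ comes from sharing each refutation among $d$ vertices. Let
$U\subseteq V$ be a set on which $c^Tx$ is constant. The \emph{test} of $(c,U)$
is the following.
\begin{enumerate}
\item If some $u\in U$ has $c^Tg\le0$ for all $g\in L_u$, the test succeeds
without an oracle call.
\item Otherwise run $\Ask(c)$. The test succeeds if the answer has the same value
of $c^Tx$ as the points of $U$, and fails if not.
\item After a success of either kind, delete all $g$ with $c^Tg>0$ from $L_u$,
for every $u\in U$.
\end{enumerate}

\begin{lemma}\label{lem:test}
The test succeeds if and only if the points of $U$ maximize $c$. It
preserves~\eqref{eq:inv}. A successful test that calls the oracle deletes at
least $|U|$ list entries.
\end{lemma}

\begin{proof}
In step~1, the vertex $u$ maximizes $c$ by~\eqref{eq:local} and~\eqref{eq:inv},
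and hence so does all of $U$. Step~2 decides the question directly. After a
success, \eqref{eq:local} shows that no vector deleted from $L_u$ lies in $E_u$.
Finally, step~2 is reached only if every list $L_u$, $u\in U$, contains some $g$
with $c^Tg>0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $P\subseteq\RR^d$ be any $d$-dimensional polytope with $n$ vertices, given by
$\OPT_P$ and a set $D$ of $N$ vectors containing its edge directions.
Algorithm~\ref{alg:main} outputs every vertex and every edge exactly once. It
uses at most
\[
nN/d+O(n\log N)\ \text{ oracle calls}\qquad\text{and}\qquad
O\bigl(nN\,\LP(N,d)\bigr)\ \text{ operations}.
\]
Its delay is $O(N\,\LP(N,d)+dN^3)$, which is strongly polynomial.
\end{theorem}

\begin{proof}
\emph{Correctness.}
In the second inner loop, the polyhedron from which $c$ is taken is nonempty by
Farkas' lemma. It contains no line, because $K$ spans $\RR^d$, so it has a
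vertex. At a vertex, at least $d-1$ of the constraints from $K$ are tight. Thus
$U$ exists and has $d$ elements, and $c^Tx$ is constant on it.

Whenever $\Extend(v,c)$ is executed, $v$ does not maximize $c$. In the first
inner loop, this is because a vertex of a full-dimensional polytope cannot
maximize both $c$ and $-c$. In the second, it follows from Lemma~\ref{lem:test}.
In both loops $c^Tf\le0$ for all $f\in K$. The direction of the neighbor found
has positive product with $c$, so it lies in $L_v\setminus K$. By the definition
of $K$, that neighbor was not yet in $V$.

A successful test deletes $e$ from $L_v$, and deletes no member of $K$ from it.
So every round of an inner loop shrinks $L_v\setminus K$, and there are at most
$N$ rounds for each $v$. At the end,
\[
E_v\subseteq L_v\subseteq\cone(K)\subseteq\cone(P-v)=\cone(E_v).
\]
Hence $E_v$ consists exactly of those $e\in K$ that are not in
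$\cone(K\setminus\{e\})$, and all neighbors of $v$ are in $V$. The graph of $P$
is connected, so every vertex is processed. Every edge is output at its
lexicographically smaller end.

\emph{Oracle calls.}
There are $n-1$ executions of $\Extend$. Each costs $O(\log N)$ calls, including
the call that precedes it. Apart from the initial call, every other call belongs
to a successful test, and deletes at least $d$ list entries by
Lemma~\ref{lem:test}. Only $nN$ entries are ever stored, so there are at most
$nN/d$ such calls.

\emph{Operations.}
To initialize $K$, we keep for each $e\in D$ a balanced search tree on $V$, keyed
by the projection onto $e^\perp$. At most two vertices share a key. As
$\log_2n\le N$, inserting or looking up a vertex in all $N$ trees costs
$O(dN^2)$.

The linear program that defines $c$ also decides whether $e\in\cone(K)$. Since
$K$ only grows, a vector found in $\cone(K)$ need not be examined again. So the
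inner loops solve at most $2N$ such programs for each $v$, and the output step
solves at most $N$. The rest of a round costs $O(d^2N)$, apart from $\Extend$.
One execution of $\Extend$ costs $O(\LP(N,d)+dN^2)$. There are $n-1$ of them in
total, and at most $N$ for each $v$. Both bounds follow, as $\LP(N,d)\ge d^2N$.
\end{proof}

\begin{remark}
Let $P$ and $D$ be rational. Each query of Algorithm~\ref{alg:main} is obtained
from subsets of $D$ by a bounded number of linear programs, Gaussian eliminations
and perturbations. In Lemma~\ref{lem:perturb}, with $Z$ scaled to be integral,
each step multiplies the common denominator by at most one factor $2|z_i|$. So
the queries have length polynomial in that of $D$, whatever the size of the
vertices. Vertices enter only inner products, projections and comparisons. The
algorithm therefore has polynomial delay on the oracle Turing machine as well.
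For this, any polynomial-time linear programming algorithm suffices, and
$\varphi$ need not be known.
\end{remark}

\begin{remark}
Linear programming is inherent in the problem. For distinct points
$p_0,\dots,p_m$, the polytope $\conv\{p_0,\dots,p_m\}$ has a trivial oracle, and
the differences $p_i-p_j$ contain its edge directions. Its vertex list decides
the linear feasibility problem $p_0\in\conv\{p_1,\dots,p_m\}$.
\end{remark}

\subsection{Reverse search in polynomial space}

Algorithm~\ref{alg:main} stores all vertices. As in~\cite{EFG}, reverse
search~\cite{AF92} avoids this. The price is that refutations are no longer
shared, so more calls are made.

\begin{corollary}\label{cor:rs}
The edge-skeleton can be listed with delay and space both polynomial in $d$ and
$N$.
\end{corollary}

\begin{proof}
Given a vertex $v$ with a list, run the body of the outer loop with $V=\{v\}$ and
without output. By the proof of Theorem~\ref{thm:main}, this finds all neighbors
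of $v$, with lists, in polynomial time. Order the neighbors by the position of
their directions in $D$.

Fix a generic vector $c_0$ and take its maximizer as the root.
By~\eqref{eq:local}, every other vertex has a neighbor with a larger value of
$c_0^Tx$. Let the first such neighbor be its parent. This defines a spanning
tree. A step of a depth-first traversal, to the parent or to the next child,
takes $O(N)$ neighbor computations. It needs only the current and the previous
vertex, with their lists.

Following Uno~\cite{Uno}, we output a vertex of even depth on entering it, and a
vertex of odd depth on leaving it for its parent. Its edges to lexicographically
larger neighbors are output with it. Then only a bounded number of steps separate
consecutive outputs.
\end{proof}

\subsection{Few edge directions}

A facet may have as few as $d$ vertices, which limits the sharing in
Algorithm~\ref{alg:main}. We now show that facets are much larger when $D$ is
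small. The proof is a scaling argument in the spirit of the rank bounds
of~\cite{DSW}. Alon and Pinchasi~\cite{AP} study the related count of directions
spanned by all pairs of a point set.

\begin{lemma}\label{lem:iso}
If a polytope of dimension $r\ge1$ has $t$ vertices and at most $N$ edge
directions, then $\sqrt t\ge r-2N/r$.
\end{lemma}

\begin{proof}
Place the polytope in $\RR^r$, and apply an invertible linear map so that its
vertices satisfy $\sum_vvv^T=I$. Then $\sum_v\|v\|^2=r$, and
$\sum_v(u^Tv)^2=\|u\|^2$ for all $u$.

The edges parallel to a unit vector $u$ form a matching. Such an edge $vw$ has
squared length $(u^Tv-u^Tw)^2\le2(u^Tv)^2+2(u^Tw)^2$. So the squared lengths in
one direction sum to at most $2$.

Put $S=\sum_v\deg(v)\|v\|^2$. Every degree is at least $r$, so $S\ge r^2$. Write
$w\sim v$ for adjacency. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_v\sum_{w\sim v}v^Tw\le\sum_v\sqrt{\deg(v)}\,\|v\|\le\sqrt{tS}.
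\]
Therefore
\[
2N\ge\sum_{\text{edges }vw}\|v-w\|^2=S-\sum_v\sum_{w\sim v}v^Tw\ge S-\sqrt{tS},
\]
and $\sqrt t\ge\sqrt S-2N/\sqrt S\ge r-2N/r$.
\end{proof}

\begin{example}
The product of two $p$-simplices has $r=2p$, $N=p(p+1)$ and $\sqrt t=p+1$. The
lemma gives $\sqrt t\ge p-1$, so it is nearly sharp.
\end{example}

\begin{theorem}\label{thm:few}
Write $x_+=\max\{x,0\}$, and let
\[
\kappa=\max\Bigl\{d,\ \Bigl(d-1-\frac{2N}{d-1}\Bigr)_+^2\Bigr\}.
\]
The edge-skeleton can be computed in strongly total polynomial time with at most
$n+d+nN/\kappa$ oracle calls. If $N\le(d-1)^2/4$, this is less than $3n$.
\end{theorem}

\begin{proof}
Start with the set $V$ of $d+1$ vertices from Lemma~\ref{lem:hull}. Write
$Q=\conv(V)$. As long as possible, apply the first applicable rule of the
following two.

\emph{Rule 1: some edge $vw$ of $Q$ is parallel to no member of $D$.}
Find $c$ with $c^Tv=c^Tw>c^Tu$ for all other $u\in V$. Write $c=By$, where the
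columns of $B$ form a basis of $(v-w)^\perp$. The vectors $B^Te$ for $e\in D$ and
$B^T(u-v)$ for $u\in V\setminus\{v,w\}$ are nonzero. Perturb $y$ with respect to
them by Lemma~\ref{lem:perturb}. This makes $c$ generic and keeps the relations
above. The maximizer of $c$ over $P$ is now unique, so it is not in $V$. One call
finds it, and we add it to $V$ with its list.

\emph{Rule 2: some $v\in V$ has a vector $e\in L_v\setminus\cone(V-v)$.}
Let $c$ be a vertex of
\[
\{y\mid y^Te=1,\ y^T(u-v)\le0\text{ for all }u\in V\}.
\]
It exists by Farkas' lemma and because $Q$ is full-dimensional. The tight vectors
$u-v$ have rank $d-1$, so $U=\{u\in V\mid c^Tu=c^Tv\}$ is the vertex set of a
facet of $Q$. As Rule~1 does not apply, this facet has at most $N$ edge
directions. Lemma~\ref{lem:iso} with $r=d-1$ gives $|U|\ge\kappa$. Test $(c,U)$.
If the test fails, the answer of $\Ask(c)$ is a new vertex, and we add it to $V$
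with its list.

Each step adds a vertex or deletes a list entry, so there are at most $n+nN$
steps. Each is carried out with $O(n^2+nN)$ explicit linear programs having
$O(n)$ constraints. At the end, $E_v\subseteq\cone(V-v)\subseteq\cone(P-v)$ for
all $v\in V$. The vectors of $E_v$ are extreme in the last cone, so each points
from $v$ to a member of $V$. Thus $V$ is closed under adjacency, and $Q=P$. One
linear program per pair of vertices then gives the edges.

The start costs $2d+1$ calls, and the remaining $n-d-1$ vertices cost one each.
By Lemma~\ref{lem:test}, successful tests cost at most $nN/\kappa$ calls. Finally,
$N\le(d-1)^2/4$ implies $\kappa\ge(d-1)^2/4\ge N$, and $d<n$.
\end{proof}

\section{A matching lower bound}\label{sect:lower}

We construct a polytope $P_0$ and many points just outside it, of which a query
can reveal only one. The difficulty is that one small set $D$ must contain the
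directions of all edges created by adding any of these points. A parity pattern
on a cube lets many points use the same directions.

Let $k,\ell\ge1$ and $1\le M\le2^\ell$ be integers, and put
\[
h=\lfloor\log_2\ell\rfloor,\qquad b=1+h+\ell,\qquad d=k+b.
\]
Note that $\ell/2<2^h\le\ell$ and $2\le b\le2\ell$. We denote coordinate vectors
by $\mathbf1_i$. Fix $Y\subseteq\{\pm1\}^\ell$ with $|Y|=M$, and define subsets of
$\RR^b$ by
\begin{align*}
A&=\{2b\}\times\{\pm1\}^h\times\{0\}^\ell,\\
B&=\{\pm(b-\tfrac12)\mathbf1_j\mid 1\le j\le b\},\\
S&=\{1\}\times\{\pm1\}^h\times Y.
\end{align*}
For $s=(1,\tau,y)\in S$, let $\hat s=(2b,\tau,\mathbf0)\in A$. Let $C_0$ and $C_1$
be the sets of points of $\{0,1\}^k$ with even and odd coordinate sum, and let
$z^i$ be $z$ with its $i$-th coordinate flipped. In $\RR^k\times\RR^b$, put
\[
W=(C_0\times A)\cup(C_1\times B),\qquad X=C_1\times S.
\]
Finally, let $P_0=\conv(W)$, and $P_x=\conv(W\cup\{x\})$ for $x\in X$.

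These polytopes are $d$-dimensional, since they project onto $[0,1]^k$ and have a
$b$-dimensional fiber. The fiber over a vertex of the cube is a face. It is the
convex hull of $A$, of $B$, or of $B\cup\{s\}$ with $s\in S$. Each of these sets
is in convex position; for the last, use the objectives $\pm\mathbf1_j$ and $s$.
So the vertex sets of $P_0$ and $P_x$ are exactly $W$ and $W\cup\{x\}$. Moreover,
$2b\le4\ell<8\cdot2^h$ gives
\begin{equation}\label{eq:sizes}
|W|=2^{k-1}(2^h+2b)\le9\cdot2^{k-1+h},\qquad |X|=2^{k-1+h}M\ge|W|\,M/9.
\end{equation}

\begin{lemma}\label{lem:detect}
Let $x=(z,s)\in X$. Suppose that $c^Tx\ge c^Tw$ for all $w\in W$, with strict
inequality for $w\in\{z\}\times B$. Then:
\begin{enumerate}
\item[(a)] $x$ is determined by $c$;
\item[(b)] every $w\in W\setminus(\{z\}\times B)$ satisfies
$c^Tw\le c^T(z^i,\hat s)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
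Write $c=(f,g)$. The strict inequalities say that
$g^Ts>(b-\frac12)\|g\|_\infty$. So $g\ne\mathbf0$, and we may scale $c$ to have
$\|g\|_\infty=1$. The sum $g^Ts$ has $b$ terms, each at most $1$, so
$g_js_j>\frac12$ for all $j$. In particular, $s$ is the sign vector of $g$, and
$\hat s$ maximizes $g$ over $A$. Also
\[
g^T(\hat s-s)>(2b-1)/2-\ell>0.
\]
Hence $\hat s$ maximizes $g$ over $A\cup B$.

Each point $(z^i,\hat s)$ lies in $W$, so its value is at most $c^Tx$. Since
$g^T\hat s>g^Ts$, we get $f^Tz^i<f^Tz$ for all $i$. Thus $z$ is the unique
maximizer of $f$ over the cube, which proves~(a).

For~(b), let $w=(z',p)$. Then $z'$ differs from $z$ in some coordinate $i$. Every
further flip lowers the value of $f$, so $f^Tz'\le f^Tz^i$. Adding
$g^Tp\le g^T\hat s$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:count}
The polytopes $P_0$ and $P_x$, $x\in X$, together have at most
\[
d^2+8d\ell^2+(2d+4\ell^2)M
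\]
pairwise non-parallel edge directions.
\end{lemma}

\begin{proof}
An edge of $P_x$ that avoids $x$ is an edge of $P_0$. Consider an edge of $P_0$
with ends $(z,p)$ and $(z',p')$.
\begin{itemize}
\item If $z=z'$, it is an edge of the cube $\conv(A)$ or of the cross-polytope
$\conv(B)$. Its direction is $(\mathbf0,\mathbf1_j)$ or
$(\mathbf0,\mathbf1_i\pm\mathbf1_j)$. There are $b^2$ such directions.
\item If $z$ and $z'$ differ in one coordinate, we may assume that $p\in A$ and
$p'\in B$. The direction is $(\pm\mathbf1_i,p-p')$. There are at most
$2k|A||B|\le8k\ell^2$ of these.
\item If $z$ and $z'$ differ in at least two coordinates $i,j$, flip both
coordinates in both points. Parities are preserved, so we get two points of $W$
with the same midpoint. As this is the midpoint of an edge, they are again its
two ends, now exchanged. Hence $p=p'$, and the direction is
$(\mathbf1_i\pm\mathbf1_j,\mathbf0)$. There are at most $k^2$ of these.
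\end{itemize}
Together these are at most $d^2+8d\ell^2$ directions.

Now let $xw$ be an edge of $P_x$, where $x=(z,s)$. If $w=(z,p)$ with $p\in B$, the
direction is $(\mathbf0,s-p)$. Over all $x$, this gives at most
$|S||B|\le4\ell^2M$ directions.

Otherwise, take $c$ whose optimal face in $P_x$ is this edge.
Lemma~\ref{lem:detect} applies, and by~(b) some vertex $(z^i,\hat s)$ lies on the
edge. So $w=(z^i,\hat s)$. With $s=(1,\tau,y)$, we get
\[
x-w=(\pm\mathbf1_i,\ 1-2b,\ \mathbf0,\ y).
\]
This vector depends only on $i$, a sign and $y$. Over all $x$, it takes at most
$2kM$ values.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d$ be sufficiently large and $2d^2\le N\le2^{d/3}$. There is a
$d$-dimensional instance with $N$ directions on which every vertex enumeration
algorithm makes
\[
\Omega\left(\frac{nN}{d+\log^2N}\right)
\]
oracle calls, where $n$ is the number of vertices of the instance. The bound also
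holds, in expectation, for randomized algorithms that are correct with
probability at least $2/3$ on every instance.
\end{theorem}

\begin{proof}
Take $\ell=\lceil\log_2N\rceil$. Then $b\le2d/3+2<d$, and we set $k=d-b$. Let
$M=\lfloor N/(8d+16\ell^2)\rfloor$, so $M\le2^\ell$. Since $d\le\sqrt N$ and $N$
is large, we have $M\ge1$ and $8d\ell^2\le N/4$. The bound of
Lemma~\ref{lem:count} is then at most $N/2+N/4+N/4$. Let $D$ consist of these
directions, padded to exactly $N$. It is a valid input for $P_0$ and for every
$P_x$.

The oracle for $P_0$ returns the lexicographically largest optimal point of $W$.
Say that $c$ \emph{detects} $x\in X$ if $c^Tx>c^Tw$ for all $w\in W$. The oracle
for $P_x$ returns $x$ if $c$ detects $x$, and otherwise answers like the oracle
for $P_0$. By Lemma~\ref{lem:detect}(a), a query detects at most one point.

Fix $x$, and run the algorithm on $P_0$ and on $P_x$ with the same random
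choices. With probability at least $1/3$ both outputs are correct, and hence
different. This is possible only if the run on $P_0$ makes a query that detects
$x$. Summing over $x$ and using~\eqref{eq:sizes} with $n=|W|$, the expected number
of calls on $P_0$ is at least
\[
\frac{|X|}3\ge\frac{nM}{27}\ge\frac{nN}{432\,(d+2\ell^2)}.\qedhere
\]
\end{proof}

All vertices in this construction are half-integral points of $[-2d,2d]^d$. So
the lower bound also holds in the rational setting of Proposition~\ref{pr:efg}.

\begin{corollary}\label{cor:optimal}
For large $d$ and $2d^2\le N\le2^{\sqrt d}$, we have $\gamma(d,N)=\Theta(N/d)$, and
Algorithm~\ref{alg:main} attains this bound.
\end{corollary}

\begin{proof}
Here $\log_2^2N\le d$, so Theorem~\ref{thm:lower} gives $\Omega(N/d)$. Also
$\log N=O(\sqrt N)$ and $\sqrt N\le N/d$, so Theorem~\ref{thm:main} gives $O(N/d)$.
\end{proof}

\section{Applications}\label{sect:applic}

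We apply the algorithms to the classes studied in~\cite{EFG}. The oracles and the
sets of directions are essentially the ones used there.

\subsection{Signed Minkowski sums}

Let $s_1,\dots,s_r\in\{\pm1\}$. A polytope $P$ is the signed Minkowski sum
$\sum_is_iP_i$ if
\begin{equation}\label{eq:signed}
P+\sum_{s_i=-1}P_i=\sum_{s_i=1}P_i.
\end{equation}

\begin{corollary}
Let $P_1,\dots,P_r\subseteq\RR^d$ be real polytopes, given by optimization oracles
and supersets $D_i$ of their edge directions. If the signed sum $P$ exists, its
edge-skeleton can be listed with delay and space polynomial in $d$, $r$ and
$\sum_i|D_i|$.
\end{corollary}

\begin{proof}
The edge directions of a Minkowski sum are those of its summands taken together.
So $D=\bigcup_iD_i$, with parallel copies removed, is valid for $P$ and for all
$P_i$. Given $c$, compute a refinement $c'$ by Lemma~\ref{lem:perturb}. Each
polytope in~\eqref{eq:signed} has a unique maximizer of $c'$, and optimal faces
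add under Minkowski sums. Hence $\sum_is_i\OPT_{P_i}(c')$ maximizes $c'$ over $P$,
and by Lemma~\ref{lem:refine} also $c$. Now apply Corollary~\ref{cor:rs}.
\end{proof}

\subsection{Secondary and resultant polytopes}

Let $\mathcal A$ be a set of $d$ points that affinely spans $\RR^k$. For a
triangulation $T$ of $\mathcal A$, let the $i$-th coordinate of $\phi_T\in\RR^d$
be the total volume of the simplices having the $i$-th point as a vertex. The
secondary polytope is the convex hull of all $\phi_T$. We use two facts
from~\cite[Chapter~7]{GKZ}. Every edge is parallel to the affine dependence of a
circuit of $\mathcal A$. If $c$ is orthogonal to none of these dependences, then
the upper hull of $\mathcal A$ lifted by $c$ gives a triangulation $T$, and
$\phi_T$ maximizes $c$.

The resultant polytope of $k+1$ supports in $\ZZ^k$ is, up to scaling, a
Minkowski summand of the secondary polytope of their Cayley set in $\ZZ^{2k}$.
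Its optimal vertex is read off the same triangulation $T$, by summing the volumes
of the mixed simplices~\cite{Stu94,EFKP}.

\begin{corollary}
For fixed $k$, the edge-skeleta of secondary and resultant polytopes can be
listed with delay and space polynomial in the number $d$ of input points. The
points need not be in general position.
\end{corollary}

\begin{proof}
Let $D$ consist of the dependences of all circuits, of every dimension, of
$\mathcal A$ or of the Cayley set. There are $O(d^{k+2})$ or $O(d^{2k+2})$ of
them, respectively. To answer a query, refine it by Lemma~\ref{lem:perturb}, and
find $T$ by checking every lifted simplex against all lifted points. This takes
$d^{O(k)}$ operations. Corollary~\ref{cor:rs} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sect:conclusion}

Given an optimization oracle and $N$ vectors containing the edge directions, the
edge-skeleton of any real polytope can be listed with strongly polynomial delay.
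For $2d^2\le N\le2^{\sqrt d}$, the same algorithm makes the optimal number of
calls per vertex, up to a constant factor.

Several questions remain. For $2^{\sqrt d}<N\le2^{d/3}$, our bounds differ by a
factor of order $(\log^2N)/d$. For $N<2d^2$ and for $N>2^{d/3}$ we claim no
matching lower bound. The polytopes in Theorem~\ref{thm:lower} have
$2^{\Theta(d)}$ vertices, and polytopes with far fewer vertices might need fewer
calls per vertex. We also do not know whether $O(N/d)$ calls per vertex can be
achieved in polynomial space. Finally, if $P$ is given by a separation oracle,
our algorithms apply only through the conversion of~\cite{GLS}, and so remain
weakly polynomial.

\end{document}
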